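\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamond$}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand{\stub}{\makebox[1.8ex]{$\cdot$}}

\begin{document}


\title{Low temperature states and crystals of C$^*$-algebras: a short proof}
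\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laca, Neshveyev and Yamashita associated a crystal $A_c$ with a C$^*$-algebra $A$ carrying an almost periodic time evolution. They proved that, under a bound on the dimensions of certain generating modules, the low temperature KMS-states on $A$ are of finite type and are parametrized by traces on $A_c$. We give a short, self-contained proof of this theorem in its full generality. The vacuum vectors of a KMS-state define a trace on $A_c$, the Gibbs functional of this trace is dominated by the state, and a resolvent inequality shows that the difference is zero. The proof uses neither the theory of KMS-weights nor von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction}

For many C$^*$-algebras of Toeplitz type, an equilibrium state at low temperature can be recovered from its compression to a vacuum projection. Arguments of this kind appear in the work of Laca~\cite{Lac} on semigroup crossed products and of Exel and Laca~\cite{EL} on Toeplitz--Cuntz--Krieger algebras, and they underlie the reconstruction formula of Laca and Raeburn~\cite[Section~10]{LR}. A general theory was developed by Laca and Neshveyev~\cite{LN} for Pimsner--Toeplitz algebras, and by Afsar, Larsen and Neshveyev~\cite{ALN} for product systems. For correspondences of finite rank, Kakariadis~\cite{Kak} gave a constructive treatment based on finite frames.

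In all these cases the algebra comes with a presentation that tells us what the vacuum is. Laca, Neshveyev and Yamashita~\cite{LNY} showed that no presentation is needed. From an almost periodic dynamics $\sigma$ on a C$^*$-algebra $A$ they construct a C$^*$-algebra $A_c$, the \emph{crystal}, and a Fock module $\F$ over it. Their main theorem on equilibrium states \cite[Theorem~3.14]{LNY} gives conditions under which, for large $\beta$, every $\sigma$-KMS$_\beta$-state is of finite type and is induced through $\F$ by a unique trace on $A_c$.

Their proof, the only one we know of in this generality, has several stages. The image of $A$ is shown to be strictly dense in $\LL(\F)$. With the help of the Cohen--Hewitt theorem and a Kaplansky theorem for multiplier algebras, the states of finite type are then identified with the strictly continuous ones. These are classified using the induction theorem for KMS-weights \cite[Theorem~3.2]{LN}. Finally, a Wold decomposition modelled on \cite[Section~6]{ALN} reduces the problem to finding a vacuum vector, which is done by estimating the trace of a supremum of projections in the centralizer of the state.

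In this note we replace these stages by two computations with the resolvents
\[
r_G=\Big(1+\sum_{g\in G}gg^*\Big)^{-1},
\]
where $G$ is a finite set of eigenvectors of $\sigma$. The first computation (Proposition~\ref{prop:vacuum}) shows that the part of a KMS-state generated by vacuum vectors is an explicit Gibbs functional. This takes over the roles of strict density, induction of weights and the Wold decomposition, and it gives the classification of states of finite type (Theorem~\ref{thm:finite}) together with a formula for the inverse map. The second computation uses only that $r_G$ decreases as $G$ grows, and shows that at low temperature nothing is left once this Gibbs functional is subtracted (Theorem~\ref{thm:main}). The same resolvents supply the frames needed to define induced traces (Section~\ref{ssec:resolvents}). Beyond the definitions, we rely only on elementary facts about C$^*$-algebras and Hilbert modules.

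What is new here is the proof, not the statements. The idea of bounding the mass outside the vacuum by the dimensions of the generating modules comes from~\cite{LNY}. Proposition~\ref{prop:vacuum} is a version, requiring no generators, of the reconstruction formulas mentioned above. The elements $1-r_G$ form a classical approximate unit \cite[1.7.2]{Dix}, a variant of which is used in \cite[Lemma~3.12]{LNY} for a different purpose. Lemma~\ref{lem:trace} is the usual Hilbert--Schmidt computation, as in the proof of \cite[Theorem~1.1]{LN}.

\bigskip

\section{Crystals and induced traces}

\subsection{Crystals and KMS states}

We start by recalling the definitions from~\cite{LNY}. Let $\sigma$ be a one-parameter automorphism group of a C$^*$-algebra $A$, with spectral subspaces
\[
A_\lambda=\{a\in A\colon \sigma_t(a)=e^{i\lambda t}a\ \text{for all}\ t\in\R\},\qquad\lambda\in\R.
\]
Throughout the paper $\sigma$ is \emph{almost periodic}, that is, these subspaces span a dense subspace of~$A$. The time average $E(a)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\sigma_t(a)\,dt$ is then a conditional expectation onto~$A_0$ that kills $A_\lambda$ for $\lambda\ne0$.

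We do not assume that $A$ is separable or unital; $1$ denotes the unit of its unitization. Since $xx^*\in A_0$ for $x\in A_\lambda$, an approximate unit of $A_0$ is one for $A$ as well. Representations are nondegenerate and are omitted from the notation. By a \emph{trace} we mean a bounded positive tracial functional.

\begin{definition}
Let $I\subset A_0$ be the closed ideal spanned by $A_\lambda A_\lambda^*$, $\lambda>0$. The \emph{crystal} of $(A,\sigma)$ is $A_c=A_0/I$. The \emph{Fock module} is $\F=\bigoplus_\lambda X_\lambda$, where $X_\lambda=A_\lambda/\overline{A_\lambda I}$ is the right Hilbert $A_c$-module with inner product induced by $(x,y)\mapsto x^*y+I$.
\end{definition}

Thus $X_0=A_c$ and $X_\lambda=0$ for $\lambda<0$. Left multiplication by $a\in A_\mu$ is an operator $X_\lambda\to X_{\lambda+\mu}$, whose adjoint is left multiplication by $a^*$. We identify traces on $A_c$ with traces on $A_0$ that vanish on $I$.

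\begin{definition}
For a representation of $A$ on $H$, the space of \emph{vacuum vectors} is
\[
H_0=\{\Omega\in H\colon x^*\Omega=0\ \text{for all}\ x\in A_\lambda,\ \lambda>0\}.
\]
A state is of \emph{finite type} if $AH_0$ spans a dense subspace of its GNS-space.
\end{definition}

A positive functional $\phi$ is $\sigma$-KMS$_\beta$ if it is $\sigma$-invariant and $\phi(xy)=\phi(y\sigma_{i\beta}(x))$ for all $y\in A$ and all analytic $x$. We will use this condition in the equivalent form
\begin{equation}\label{eq:KMS}
\phi=\phi\circ E\qquad\text{and}\qquad\phi(xy)=e^{-\beta\lambda}\phi(yx)\quad\text{for all}\quad x\in A_\lambda,\ y\in A,\ \lambda\in\R.
\end{equation}
To see that \eqref{eq:KMS} is sufficient, take $y\in A_\lambda$ and an analytic $x$. By invariance, $\phi(y\sigma_w(x))=e^{-i\lambda w}\phi(yx)$ for real $w$, hence also for $w=i\beta$, where the right hand side equals $\phi(xy)$.

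\subsection{Resolvents and frames}\label{ssec:resolvents}

For a finite set $G\subset\bigcup_\lambda A_\lambda$, put
\[
r_G=\Big(1+\sum_{g\in G}gg^*\Big)^{-1}\in A_0+\C1.
\]
Then $0\le r_G\le r_{G'}\le1$ for $G'\subset G$, and
\begin{equation}\label{eq:resolvent}
1-r_G=\sum_{g\in G}gg^*r_G=\sum_{g\in G}(r_G^{1/2}g)(r_G^{1/2}g)^*.
\end{equation}

\begin{lemma}\label{lem:resolvent}
Assume $S\subset\bigcup_\lambda A_\lambda$ is closed under scalar multiplication, and let $G$ run through the finite subsets of $S$, directed by inclusion. Then $\|r_Gg\|\to0$ for every $g\in S$. In every representation of $A$ on a Hilbert space $H$, the net $(r_G)_G$ converges strongly to the projection onto~$(SH)^\perp$.
\end{lemma}

\bp
If $ng\in G$ for some $n\ge1$, then $n^2gg^*\le r_G^{-1}$, so $\|r_Gg\|\le\|r_G^{1/2}g\|\le1/n$. Hence the contractions $r_G$ tend strongly to zero on the closed span of $SH$. A vector $v\perp SH$ satisfies $g^*v=0$ for all $g\in S$, so $r_Gv=v$.
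\ep

By an \emph{approximate frame} in a right Hilbert module $Y$ we mean a net $(F_i)_i$ of finite families in~$Y$ such that the operators $u_i=\sum_{x\in F_i}x\langle x,\stub\rangle$ satisfy $u_i\le1$ and $u_iy\to y$ for all $y\in Y$.

Let $B\subset A_\lambda$ be a closed right $A_0$-submodule, with inner product $\langle x,y\rangle=x^*y$. As $BB^*B\subset B$, we have $r_G^{1/2}B\subset B$ for every finite $G\subset B$. By \eqref{eq:resolvent} and Lemma~\ref{lem:resolvent}, the families
\begin{equation}\label{eq:frame}
(r_G^{1/2}g)_{g\in G},\qquad G\subset B\ \text{finite},
\end{equation}
form an approximate frame in $B$, the corresponding operators being left multiplication by $1-r_G$. For $B=A_\lambda$ their images form an approximate frame in $X_\lambda$.

\begin{lemma}\label{lem:trace}
Let $\tau$ be a trace on a C$^*$-algebra $C$, and let $T\colon Y\to Y'$ be an adjointable operator between right Hilbert $C$-modules with approximate frames $(F_i)_i$ and $(F'_j)_j$. Then the nets
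\[
f_i=\sum_{x\in F_i}\tau(\langle Tx,Tx\rangle)\qquad\text{and}\qquad f'_j=\sum_{y\in F'_j}\tau(\langle T^*y,T^*y\rangle)
\]
converge in $[0,+\infty]$ to their suprema, and these suprema are equal.
\end{lemma}

\bp
Let $u_i$ and $u'_j$ be the operators defined by the two frames. Since $\tau$ is tracial,
\[
\sum_{y\in F'_j}\tau(\langle T^*y,u_iT^*y\rangle)=\sum_{x\in F_i,\,y\in F'_j}\tau(\langle y,Tx\rangle\langle Tx,y\rangle)=\sum_{x\in F_i}\tau(\langle Tx,u'_jTx\rangle)\le f_i.
\]
For fixed $j$ the left hand side tends to $f'_j$, so $\sup_jf'_j\le\liminf_if_i$. By symmetry, $\sup_if_i\le\liminf_jf'_j$.
\ep

Applying the lemma to the square root of a positive operator $T$ on $Y$, we see that
\begin{equation}\label{eq:Tr}
\Tr^Y_\tau(T)=\lim_i\sum_{x\in F_i}\tau(\langle x,Tx\rangle)=\sup_i\sum_{x\in F_i}\tau(\langle x,Tx\rangle)
\end{equation}
does not depend on the approximate frame. This is the induced trace of \cite{LN,LNY}, and one writes $\dim_\tau Y=\Tr^Y_\tau(1)$. Being a limit, it is additive and positively homogeneous in both $T$ and $\tau$. For $T\colon Y\to Y'$ the lemma says that
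\begin{equation}\label{eq:symmetry}
\Tr^{Y'}_\tau(TT^*)=\Tr^Y_\tau(T^*T).
\end{equation}

\bigskip

\section{Equilibrium states as Gibbs states}

\subsection{Gibbs functionals}

Fix $\beta\in\R$. For a trace $\tau$ on $A_c$, consider the partition function
\[
Z_\beta(\tau)=\sum_{\lambda}e^{-\beta\lambda}\dim_\tau X_\lambda.
\]
When it is finite, we define the \emph{Gibbs functional} $\Phi_\tau$ on $A$ by
\[
\Phi_\tau(a)=\sum_{\lambda}e^{-\beta\lambda}\Tr^{X_\lambda}_\tau(E(a))\quad\text{for}\quad a\in A_+,
\]
where $E(a)$ acts on $X_\lambda$ by left multiplication. This is the functional denoted by $\Tr^\F_\tau(\Lambda(\stub)e^{-\beta D})$ in~\cite{LNY}.

\begin{lemma}\label{lem:Gibbs}
If $Z_\beta(\tau)<\infty$, then $\Phi_\tau$ is a positive $\sigma$-KMS$_\beta$-functional of norm $Z_\beta(\tau)$, and $\Phi_\tau\ge\tau$ on $A_0$.
\end{lemma}

\bp
We have $0\le\Phi_\tau(a)\le\|a\|Z_\beta(\tau)$ for $a\in A_+$. If $(e_k)_k$ is an approximate unit of $A_0$, then $\Tr^{X_\lambda}_\tau(e_k)\to\dim_\tau X_\lambda$ by the supremum formula in~\eqref{eq:Tr}, so $\|\Phi_\tau\|=Z_\beta(\tau)$. The term with $\lambda=0$ equals $\tau$ on $A_0$, since $\sum_{x\in F_i}\tau(x^*ax)=\tau(u_ia)\to\tau(a)$ for an approximate frame in $A_0$.

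For $x\in A_\mu$, apply \eqref{eq:symmetry} to the operators $X_\lambda\to X_{\lambda+\mu}$ of left multiplication by $x$:
\[
\Phi_\tau(xx^*)=\sum_{\lambda\in\R}e^{-\beta(\lambda+\mu)}\Tr^{X_{\lambda+\mu}}_\tau(xx^*)=\sum_{\lambda\in\R}e^{-\beta(\lambda+\mu)}\Tr^{X_\lambda}_\tau(x^*x)=e^{-\beta\mu}\Phi_\tau(x^*x).
\]
By polarization, $\Phi_\tau(xy)=e^{-\beta\mu}\Phi_\tau(yx)$ for $y\in A_{-\mu}$. For $y$ in any other spectral subspace both sides vanish, as $\Phi_\tau=\Phi_\tau\circ E$. This proves \eqref{eq:KMS}.
\ep

\subsection{The vacuum part of a KMS state}

Now let $\phi$ be a $\sigma$-KMS$_\beta$-state, with GNS-space $H$ and cyclic vector $\xi$. Denote by $p$ the projection onto $H_0$, and by $z$ the projection onto the closed span of $AH_0$. Then $p\le z$ and $z$ commutes with $A$. Since $\xi$ is cyclic, $\phi$ is of finite type if and only if $z\xi=\xi$.

The space $H_0$ is invariant under $A_0$ and is annihilated by $I$. Hence $p$ commutes with $A_0$, and
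\[
\phi_c(a)=(ap\xi,p\xi)=(ap\xi,\xi),\qquad a\in A_0,
\]
defines a positive functional on $A_c$.

\begin{proposition}\label{prop:vacuum}
The functional $\phi_c$ is a trace on $A_c$, and we have
\[
Z_\beta(\phi_c)=\|z\xi\|^2\qquad\text{and}\qquad\Phi_{\phi_c}=(\stub z\xi,z\xi).
\]
\end{proposition}

\bp
By Lemma~\ref{lem:resolvent} for $S=\bigcup_{\lambda>0}A_\lambda$, we have $r_G\to p$ strongly. Therefore \eqref{eq:KMS} gives, for $x\in A_\lambda$ and $y\in A$,
\begin{equation}\label{eq:key}
(ypx^*\xi,\xi)=\lim_G\phi(yr_Gx^*)=e^{-\beta\lambda}\lim_G\phi(E(x^*y)r_G)=e^{-\beta\lambda}\phi_c(E(x^*y)).
\end{equation}
For $x,y\in A_0$ this reads $\phi_c(yx^*)=\phi_c(x^*y)$, so $\phi_c$ is a trace.

Let $P_\lambda$ be the projection onto the closed span of $A_\lambda H_0$. If $\lambda<\mu$, then $A_\mu^*A_\lambda\subset A_{\mu-\lambda}^*$ annihilates $H_0$. Hence the projections $P_\lambda$ are mutually orthogonal, and their sum is $z$.

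Let $(F_i)_i$ be the approximate frame \eqref{eq:frame} in $A_\lambda$. Then
\[
\sum_{x\in F_i}xpx^*\to P_\lambda\quad\text{strongly}.
\]
Indeed, these operators are positive contractions, they vanish on $(A_\lambda H_0)^\perp$, and for $y\in A_\lambda$ and $\Omega\in H_0$ they send $y\Omega$ to $\sum_{x\in F_i}xx^*y\Omega$, which tends to $y\Omega$.

Now take $a\in A_+$ or $a=1$, with the convention $E(1)=1$. Using \eqref{eq:key} with $y=ax$, we get
\[
(aP_\lambda\xi,\xi)=e^{-\beta\lambda}\lim_i\sum_{x\in F_i}\phi_c(x^*E(a)x)=e^{-\beta\lambda}\Tr^{X_\lambda}_{\phi_c}(E(a)).
\]
Summation over $\lambda$ gives both formulas.
\ep

In particular, we recover \cite[Theorem~3.13]{LNY}, now with an explicit inverse.

\begin{theorem}\label{thm:finite}
Let $\beta\in\R$. Then $\tau\mapsto\Phi_\tau$ maps the set of traces $\tau$ on $A_c$ with $Z_\beta(\tau)=1$ affinely and bijectively onto the set of $\sigma$-KMS$_\beta$-states of finite type. The inverse map is $\phi\mapsto\phi_c$.
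\end{theorem}

\bp
If $\phi$ is a $\sigma$-KMS$_\beta$-state of finite type, then $Z_\beta(\phi_c)=1$ and $\phi=\Phi_{\phi_c}$ by Proposition~\ref{prop:vacuum}.

Conversely, assume $Z_\beta(\tau)=1$. By Lemma~\ref{lem:Gibbs}, $\phi=\Phi_\tau$ is a $\sigma$-KMS$_\beta$-state dominating $\tau$ on~$A_0$. For finite $G\subset\bigcup_{\lambda>0}A_\lambda$ we have $1-r_G\in I$, so for positive $a\in A_0$,
\[
\tau(a)=\tau(r_Gar_G)\le\phi(r_Gar_G)\to\phi_c(a).
\]
Thus $\phi_c-\tau$ is a trace, and Lemma~\ref{lem:Gibbs} and Proposition~\ref{prop:vacuum} give
\[
\|\phi_c-\tau\|\le Z_\beta(\phi_c-\tau)=\|z\xi\|^2-1\le0.
\]
Hence $\phi_c=\tau$ and $z\xi=\xi$, that is, $\phi$ is of finite type. The map is affine by \eqref{eq:Tr}.
\ep

\subsection{Low temperatures}

We are ready to prove \cite[Theorem~3.14]{LNY}.

\begin{theorem}\label{thm:main}
Let $\beta_0\ge0$, and for every $\lambda>0$ let $B_\lambda$ be a closed right $A_0$-submodule of $A_\lambda$. Suppose that
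\begin{enumerate}
\item for each $\mu>0$, the space $A_\mu$ is the closed span of the sets $B_\lambda A_{\mu-\lambda}$, $\lambda>0$;
\item $\sum_{\lambda>0}e^{-\beta\lambda}\dim_\tau B_\lambda<1$ whenever $\beta>\beta_0$ and $\tau$ is a tracial state on $A_0$.
\end{enumerate}
If $\beta>\beta_0$, then every $\sigma$-KMS$_\beta$-state on $A$ is of finite type, and $\tau\mapsto\Phi_\tau$ is an affine bijection from the traces $\tau$ on $A_c$ satisfying $\sum_\lambda e^{-\beta\lambda}\dim_\tau X_\lambda=1$ onto the $\sigma$-KMS$_\beta$-states on $A$.
\end{theorem}

\bp
Let $\phi$ be a $\sigma$-KMS$_\beta$-state and put $\eta=(1-z)\xi$. By Theorem~\ref{thm:finite} it suffices to show that $\eta=0$. Proposition~\ref{prop:vacuum} shows that
\[
\psi=(\stub\eta,\eta)=\phi-\Phi_{\phi_c},
\]
so $\psi$ satisfies \eqref{eq:KMS} by Lemma~\ref{lem:Gibbs}. In particular, $\omega=\psi|_{A_0}$ is a trace, and its norm is $\|\eta\|^2$.

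Let $S=\bigcup_{\lambda>0}B_\lambda$. For a finite set $G\subset S$, put $G_\lambda=G\cap B_\lambda$. By \eqref{eq:resolvent}, \eqref{eq:KMS} and the inequality $r_G\le r_{G_\lambda}$, we have
\[
\psi(1-r_G)=\sum_{\lambda>0}e^{-\beta\lambda}\sum_{g\in G_\lambda}\omega(g^*r_Gg)
\le\sum_{\lambda>0}e^{-\beta\lambda}\sum_{g\in G_\lambda}\omega(g^*r_{G_\lambda}g)
\le\sum_{\lambda>0}e^{-\beta\lambda}\dim_\omega B_\lambda,
\]
where the last step is \eqref{eq:Tr} for the approximate frame \eqref{eq:frame} in $B_\lambda$.

Assumption (1) implies that $(SH)^\perp=H_0$. Hence $r_G\eta\to p\eta=0$ by Lemma~\ref{lem:resolvent}, and in the limit we obtain
\[
\|\eta\|^2\le\sum_{\lambda>0}e^{-\beta\lambda}\dim_\omega B_\lambda.
\]
If $\eta$ were nonzero, this would contradict assumption (2) for the tracial state $\|\eta\|^{-2}\omega$.
\ep

The argument needs no gap in the spectrum and no uniformity in (2). The following example shows that neither is implied by the assumptions.

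\begin{example}
Let $A$ be the $c_0$-direct sum of a sequence of copies of the Toeplitz algebra. Denote by $v_n$ the generating isometry of the $n$th copy and by $1_n$ its unit, and let $\sigma_t(v_n)=e^{it/n}v_n$. Take $B_{1/n}=v_nA_0$, and $B_\lambda=0$ for all other $\lambda$. Then (1) holds, and the sum in (2) equals $\sum_ne^{-\beta/n}\tau(1_n)$. For every $\beta>0$ this is less than $1$ for each tracial state $\tau$, but its supremum over $\tau$ equals $1$. Here $A_c=c_0(\N)$ and
\[
Z_\beta(\tau)=\sum_{n\ge1}\frac{\tau(1_n)}{1-e^{-\beta/n}},
\]
which is infinite for $\tau(1_n)=n^{-2}$. So even under the assumptions of Theorem~\ref{thm:main}, not every nonzero trace on the crystal can be rescaled to give a KMS$_\beta$-state.\ee
\end{example}

\bigskip

\end{document}
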